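\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathfrak M}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Le}{\operatorname{Le}}
\newcommand{\lv}[1]{[\![#1]\!]}
\newcommand{\hh}[1]{\lVert #1\rVert}

\title{Undecidability and True Arithmetic inside Many-One Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Young showed in 1966 that a nonrecursive many-one degree containing more
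than one one-one degree contains copies of all countable linear orders.
Richter, Stephan and Zhang recently extended this to all countable partial
orders and thereby solved a problem of Odifreddi. Their result determines
the existential theory of the one-one degrees inside such a many-one degree.

The present work addresses the full first-order theory. It is shown that
the one-one degrees inside every nonrecursive and nonirreducible many-one
degree have a hereditarily undecidable theory, and that true arithmetic
reduces to this theory once finitely many parameters are named. Thus the
theory is decidable exactly when the many-one degree is recursive or
irreducible. The same holds inside every finite-one degree, and the
undecidability results also hold with bounded finite-one degrees in place
of one-one degrees. For limit-recursive many-one degrees, which include all
recursively enumerable ones, the parameters are eliminated and the
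complexity is determined exactly: unless the degree is recursive or
irreducible, the theory is recursively isomorphic to true arithmetic.
\end{abstract}

\section{Introduction}

Post \cite{Po44} introduced one-one and many-one reducibility together, and
it has been asked ever since how far the two can differ. The difference is
measured by the partial order $\PP(\mathbf d)$ of the one-one degrees inside
a many-one degree $\mathbf d$. This order has a greatest element, formed by
the cylinders in $\mathbf d$ \cite{Ro67}, and $\mathbf d$ is called
irreducible if there is no other element. Myhill \cite{My55} proved that the
degree of the halting problem is irreducible. Young \cite{Yo66} proved that
every countable linear order embeds into $\PP(\mathbf d)$ when $\mathbf d$ is
neither recursive nor irreducible.

Odifreddi \cite[Problem 5]{Od81} asked whether $\PP(\mathbf d)$ must then also
contain an infinite antichain. This was established for recursively
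enumerable (r.e.) degrees by D\"egtev \cite{De76}, for limit-recursive degrees
by Batyrshin (see \cite{RSZ}) and for almost all degrees by Cintioli
\cite{Ci26a}. Richter, Stephan and Zhang \cite{RSZ} settled the general case:
every countable partial order embeds, even within a single finite-one degree.
Cintioli \cite{Ci26b} then showed that every such $\mathbf d$ contains
infinitely many finite-one degrees. Descriptions of the whole of
$\PP(\mathbf d)$ have been given in special cases. For example, Herrmann
\cite{He92} treated the degrees of maximal sets by means of a sublattice of
the r.e.\ sets.

Embedding theorems leave open whether $\PP(\mathbf d)$ can be simple. The
countable atomless Boolean algebra embeds every countable partial order and
still has a decidable theory. Moreover, simple structures do occur one level
down: the one-one degrees inside a nonrecursive bounded finite-one degree can
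be ordered like the natural numbers \cite{RSZ} or like the rationals
\cite{Ci26c}. For the global structures the question of complexity was
answered long ago. Lachlan \cite{La69} showed that the theory of all one-one
degrees is undecidable, and Nerode and Shore \cite{NS80} showed that it is
equivalent to second-order arithmetic. Those proofs construct sets to suit
the coding. Inside a given many-one degree this freedom is absent, as one may
only copy and rearrange the bits of a set about which nothing is known.

The present work shows that a nontrivial $\PP(\mathbf d)$ is never simple.
Theorem~\ref{thm-one} codes arithmetic into the one-one degrees inside the
finite-one degree of an arbitrary nonrecursive set which is not a cylinder.
It follows that the theory of $\PP(\mathbf d)$ is decidable if and only if
$\mathbf d$ is recursive or irreducible. The two linear orders just mentioned
show that the finite-one degree cannot be replaced by the bounded finite-one
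degree. Theorem~\ref{thm-two} determines the theory up to recursive
isomorphism for all nonrecursive and nonirreducible limit-recursive degrees:
it is true arithmetic. For degrees which are not limit-recursive, the
reduction of true arithmetic obtained here uses parameters.

Several ideas come from earlier work. The use of increasing partial
self-reductions together with multiplicities that outweigh all smaller
positions is taken from \cite{RSZ}; see also \cite{Ci26b}.
Algorithm~\ref{algo-one} combines Post's simple set construction with
Friedberg splitting \cite{Fr58}. The plan of the proof of
Theorem~\ref{thm-two}, which is to define all arithmetical ideals of a
Boolean algebra and use them to recognise standard models, follows
Harrington and Nies \cite{HN98} and Nies \cite{Ni00}. The coding of a
relation by a Boolean algebra with a subalgebra is in the spirit of Rubin
\cite{Ru76}. General background can be found in \cite{Od89,Ro67}.

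\section{Weights and self-reductions}

Sets are subsets of $\N$ and are identified with their characteristic
functions. A many-one reduction is \emph{finite-one} if all its fibres are
finite and \emph{bounded finite-one} if their sizes have a constant bound.
\emph{True arithmetic} is the first-order theory of $(\N,+,\cdot)$. A theory
is \emph{hereditarily undecidable} if it has no recursive subset containing
all logically valid sentences. Let $W_0,W_1,\ldots$ be the standard list of
r.e.\ sets and $K$ the halting problem. The pairing function satisfies
$e,j\le\langle e,j\rangle$.

\begin{defn}
A \emph{weight} is a function $u:\N\to\N\cup\{\infty\}$ such that
$\Gamma_u=\{(n,k):k<u(n)\}$ is r.e.\ and infinite. Given a set $A$, take a
recursive one-one enumeration of $\Gamma_u$ and let $A[u](i)=A(n)$ when its
$i$-th member is $(n,k)$. So $A[u]$ consists of $u(n)$ copies of each bit
$A(n)$, and its one-one degree does not depend on the enumeration.
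Inequalities between weights are meant pointwise, and
$u(c)=\sum_{n\in c}u(n)$.

Let $\E(A)$ be the set of all r.e.\ equivalence relations on whose classes
$A$ is constant. It is closed under finite joins, and the letter $E$ always
ranges over it. A statement holds \emph{for large $E$} if it holds for all
$E$ containing some fixed member of $\E(A)$. Let $[n]_E$ be the class of $n$
and $\Max(E)$ the co-r.e.\ set of maxima of finite classes.
\end{defn}

Note that $A[1]\equiv_1A$ and $A[\infty]\equiv_1A\times\N$. The set $A$ is a
\emph{cylinder} if these two are one-one equivalent.

\begin{proposition}\label{prop-weights}
Let $A$ be nonrecursive and let $u,v$ be weights.
\begin{enumerate}
\item[(a)] If $B\le_1A[v]$, then $B\equiv_1A[w]$ for some weight $w\le v$.
\item[(b)] $A[u]\le_1A[v]$ if and only if, for some $E$, all classes $c$
 satisfy $u(c)\le v(c)$. This then holds for large $E$.
\item[(c)] $B$ is bounded finite-one reducible to $A[v]$ if and only if
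 $B\le_1A[Mv]$ for some constant $M$.
\item[(d)] If $A$ is not a cylinder, then the sets $\Max(E)$ form the base of
 a proper filter which contains all cofinite sets.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), view the range of the reduction as an r.e.\ subset of $\Gamma_v$ and
let $w(n)$ count its members with first coordinate $n$.

For (b), a reduction is a partial-recursive injection
$\Gamma_u\to\Gamma_v$. Let $E$ be generated by the pairs $(n,n')$ such that
some $(n,k)$ is mapped to some $(n',k')$. Conversely, given $E$, treat the
members $(n,k)$ of $\Gamma_u$ in turn and map each to the first unused
$(n',k')\in\Gamma_v$ found with $n\mathrel En'$. The inequality for $[n]_E$
makes the search succeed. The inequalities are preserved when classes are
merged.

For (c), send the $i$-th preimage of a number to the $i$-th copy of that
number; the converse is clear.

For (d), the set $\Max(E)$ shrinks when $E$ grows. Any $n$ can be removed from
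it by joining $n$ to some $n'>n$ with $A(n')=A(n)$. If $\Max(E)$ is empty,
then all classes are infinite and (b) gives $A[\infty]\le_1A[1]$.
\end{proof}

\section{Arithmetic inside finite-one degrees}

The next theorem uses one fixed weight for all sets $A$. As this weight has
finite values, the interval in the theorem lies inside the finite-one degree
of $A$.

\begin{theorem}\label{thm-one}
There is a weight $t\ge1$ with finite values such that the following holds
for every nonrecursive set $A$ which is not a cylinder. Let $\I$ be the
interval from $A$ to $A[t]$, either in the one-one degrees or in the bounded
finite-one degrees. Let $\PP$ be any set of degrees of the same kind with
$\I\subseteq\PP$. Then
\begin{enumerate}
\item[(a)] true arithmetic is one-one reducible to the theory of $(\PP,\le)$
 with finitely many parameters from $\I$;
\item[(b)] the theory of $(\PP,\le)$ without parameters is hereditarily
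 undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The endpoints of $\I$ are among the parameters and all quantifiers will be
restricted to $\I$. Call a set \emph{null} if it is disjoint from some
$\Max(E)$, and \emph{positive} otherwise. ``Almost everywhere'' (a.e.) means
outside a null set. Finite sets are null and $\N$ is positive.

The proof first shows that the degrees in $\I$ behave approximately like
real-valued functions compared almost everywhere. It then builds disjoint
sets $D_0,D_1,\ldots$ which all accumulate on one positive set $C$. Values
taken on different $D_j$ can be compared by passing through $C$, and this
yields arithmetic.

Let $h(n)=4n+12$. By recursion, let $L(n)$ be the least $s\ge n+2$ such that
\begin{itemize}
\item $s\ge\sum_{k<n}L(k)^{h(k)}$, and
\item for each $e\le n$, the sets $W_e$ and $W_{e,s}$ agree on all $k\le n$
 and on all $\langle k,L(k)\rangle$ with $k<n$.
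\end{itemize}
Put $t=L^h$. Carrying out this recursion with $W_{e,\sigma}$ in place of $W_e$
gives a recursive function $L_\sigma(n)$. By induction on $n$,
\begin{equation}\label{eq-modulus}
L_\sigma(n)=L(n)\quad\text{whenever }\sigma\ge L(n).
\end{equation}
Call $f:\N\to\N$ \emph{local} if, for some r.e.\ set $W$, each $f(n)$ is the
number of $k$ with $\langle n,L(n),k\rangle\in W$. The sets
$O_e=\{n:\langle n,L(n)\rangle\in W_e\}$ are called \emph{open}.

\begin{claim}\label{cl-local}
Every local $f\ge L$ is a weight. The open sets include the co-r.e.\ sets and
are closed under finite unions, finite intersections and finite changes.
\end{claim}

\noindent
Let $f_\sigma(n)$ count the $k$ such that $\langle n,L_\sigma(n),k\rangle$ is
enumerated into $W$ within $\sigma$ steps. Then
$f(n)=\sup_\sigma\min(\sigma,f_\sigma(n))$. Indeed, stages $\sigma<L(n)$
contribute less than $f(n)$, and later stages use the correct value of $L(n)$
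by (\ref{eq-modulus}). So $f$ is a weight. For $n\ge e$, the value $L(n)$
decides whether $n\in W_e$, so co-r.e.\ sets are open. The closure properties
are clear.

\medskip
In particular $t$ is a weight. By Proposition~\ref{prop-weights}, each
$x\in\I$ is the degree of some $A[u]$ with $u\le Mt$, where $M$ is a constant
and $M=1$ in the one-one case. Given such a $u$, the \emph{height} of $x$ is
\[
\hh x(n)=\log_{L(n)}\max(u(n),L(n)).
\]
For local $f$ with $1\le f\le h$, let $\lv f\in\I$ be the degree of $A[L^f]$;
it has height $f$. For real-valued functions, write $f\lesssim g$ if for every
$\delta>0$ one has $f\le g+\delta$ a.e. Write $f\ll g$ if for some $\delta>0$
one has $f+\delta\le g$ a.e. Both notations are also used on subsets of $\N$.
Finally, let
\begin{equation}\label{eq-sequent}
x_1\wedge\dots\wedge x_m\le y_1\vee\dots\vee y_k
\end{equation}
abbreviate the formula saying that every common lower bound of the $x_i$ is
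below every common upper bound of the $y_j$. Meets and joins need not exist.

\begin{claim}\label{cl-height}
If $x\le y$ then $\hh x\lesssim\hh y$, and if $\hh x\ll\hh y$ then $x\le y$.
For $x_1,\ldots,x_m\ge\lv2$, formula (\ref{eq-sequent}) implies
$\min_i\hh{x_i}\lesssim\max_j\hh{y_j}$ and follows from
$\min_i\hh{x_i}\ll\max_j\hh{y_j}$.
\end{claim}

\noindent
Let $u,v\le Mt$ represent $x,y$. If $n$ is the maximum of a class $c$, then
$u(n)\le u(c)\le u(n)+ML(n)$ by the choice of $L$, and likewise for $v$.

If $x\le y$, then for some $E$ and some constant $M'$ all classes satisfy
$u(c)\le M'v(c)$. So on $\Max(E)$ one has $u\le M'(v+ML)$. As $L$ tends to
infinity, $\hh x\lesssim\hh y$. In particular, the choice of a representing
weight does not affect $\lesssim$ or $\ll$.

Suppose $\hh x+\delta\le\hh y$ a.e. Take $E$ so large that this inequality and
$L^\delta\ge M+1$ hold on $\Max(E)$. As $y$ is above the degree of $A$, one can
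also assume that $v(c)=\infty$ for all infinite classes. A finite class $c$
with maximum $n$ satisfies
\[
u(c)\le(M+1)\max(u(n),L(n))\le L(n)^\delta\max(u(n),L(n))\le v(n).
\]
Hence $A[u]\le_1A[v]$.

The two implications just proved show that (\ref{eq-sequent}) follows from
the strict inequality. Now assume (\ref{eq-sequent}), let $u_i,v_j$ represent
$x_i,y_j$ and let $\delta\in(0,1)$ be rational. The function
$\max(L,\lfloor\min_iu_i/L^\delta\rfloor)$ is local, so it is a weight. Since
$\hh{x_i}\gtrsim2$, its height is $\min_i\hh{x_i}-\delta$ a.e., up to an error
tending to $0$. It therefore represents a common lower bound of the $x_i$.
The weight $\max(1,v_1,\ldots,v_k)$ represents a common upper bound of the
$y_j$ and has height $\max_j\hh{y_j}$. Comparing these two degrees and letting
$\delta$ tend to $0$ proves the claim.

\medskip
Say that $x\ge\lv2$ \emph{codes} the open set $X$ if $\hh x\gtrsim h-3$ on $X$
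and $\hh x\lesssim3$ off $X$. The \emph{standard code} of $X$ is $\lv f$, where
$f=h$ on $X$ and $f=2$ off $X$.

\begin{claim}\label{cl-code}
Every standard code $x$ satisfies
\[
\forall y\ge\lv2\ \bigl(\,x\wedge\lv{h-1}\le y\vee\lv{h-2}\ \Rightarrow\
x\wedge\lv{h-2}\le y\vee\lv3\,\bigr).
\]
Every $x\ge\lv2$ satisfying this formula codes an open set.
\end{claim}

\noindent
Let $x$ be the standard code of $X$. The hypothesis gives $\hh y\gtrsim h-1$ on
$X$. The conclusion then follows from Claim~\ref{cl-height}, as $h-2\ll\hh y$
on $X$ and $\hh x=2$ off $X$. Conversely, let $x$ satisfy the formula and let
$y$ be the standard code of the open set $X=\{n:\hh x(n)>h(n)-3\}$. The
hypothesis holds by Claim~\ref{cl-height}, and the conclusion gives
$\hh x\lesssim3$ off $X$.

\medskip
Thus one can quantify over open sets. Call a degree $a$ \emph{moderate} if
$\lv4\le a\le\lv{h-4}$. Let $x_i,y_j$ code $X_i,Y_j$ and let
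$Z=\bigcap_iX_i\setminus\bigcup_jY_j$. For moderate $a,b$, let ``$a\le b$ on
$Z$'' denote the formula
\[
a\wedge x_1\wedge\dots\wedge x_m\le b\vee y_1\vee\dots\vee y_k.
\]
Off $Z$, the least height on the left is $\ll$ the greatest height on the
right. On $Z$ these two heights are $\hh a$ and $\hh b$, up to $\lesssim$ in
both directions. Hence
\begin{equation}\label{eq-on}
\hh a\ll\hh b\text{ on }Z\quad\Rightarrow\quad a\le b\text{ on }Z
\quad\Rightarrow\quad\hh a\lesssim\hh b\text{ on }Z.
\end{equation}
In particular, ``$\lv{h-4}\le\lv4$ on $Z$'' says exactly that $Z$ is null.

\begin{algo}\label{algo-one}
A partition $C,D_0,D_1,\ldots$ of $\N$ and a set $H$ are defined by recursion
on $n$.

Let $q(n)$ be the least $q\le n$ such that $n\notin W_q$ and $C\setminus W_q$
has no element below $n$; if there is none, let $q(n)=n$. Call a pair
$\langle e,j\rangle<q(n)$ eligible if $O_e\cap D_j$ has no element below $n$.

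Search in parallel for an eligible pair $\langle e,j\rangle$ with $n\in O_e$.
If one is found, put $n$ into $D_j$ for the first pair found. If there is
none, $n$ belongs to $C$.

The number $n$ belongs to $H$ if $n\in D_j$ for some $j$ and there is an
$e\le j$ such that $n\in O_e$ and $O_e\cap H$ has no element below $n$.
\end{algo}

\noindent
From $n$ and $L(n)$ one can compute the whole run below $n$, the number $q(n)$
and the eligible pairs. So the $D_j$ are uniformly open, and $D=\bigcup_jD_j$
and $H$ are open. Also $n\in D_j$ implies $j<n$.

\begin{claim}\label{cl-pieces}
\begin{enumerate}
\item[(a)] $C$ is positive.
\item[(b)] If $O$ is open and $O\cap C$ is positive, then every $O\cap D_j$ is
 positive.
\item[(c)] Every $D_j\cap H$ is finite. If $X$ is open and both $X\setminus D$
 and $X\cap H$ are null, then $X$ is a.e.\ contained in finitely many $D_j$.
\end{enumerate}
\end{claim}

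\noindent
For (a), suppose that $\Max(E)=\N\setminus W_q$ is disjoint from $C$. Each of
its infinitely many members $n\ge q$ has $q(n)\le q$ and is put into $D$ by a
pair below $q$. This is impossible, as each pair is used at most once.

For (b), fix $E$ and write $O\cap\Max(E)=O_e$. Then $O_e\cap C$ is infinite.
The function $q$ takes each value at most twice on $C$, so some
$n\in O_e\cap C$ has $q(n)>\langle e,j\rangle$. This pair was not eligible at
$n$, so $O_e$ meets $D_j$.

For (c), each member of $D_j\cap H$ is the least member of $O_e\cap H$ for some
$e\le j$. Given $X$, choose $E$ such that $O_e=X\cap\Max(E)$ is disjoint from
$H$. By the definition of $H$, the set $O_e$ meets no $D_j$ with $j\ge e$.

\medskip
Let $(f_1(j),\ldots,f_4(j))$, $j\in\N$, be a recursive list of all quadruples
$(p,q,p+q,p\cdot q)$, with repetitions inserted so that $f_r(j)\le j$. Let
$f_0(j)=j$. Let $\M$ be the structure on $\N$, in a language without equality,
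whose relations are
\[
R_{f,g}(i,j)\iff f(i)\le g(j)\qquad(f,g\in\{f_0,\ldots,f_4\}).
\]
Equality, addition and multiplication are definable in $\M$. So true
arithmetic is one-one reducible to the theory of $\M$. This theory is also
hereditarily undecidable, because Robinson arithmetic is finitely axiomatised
and its provable and refutable sentences are recursively inseparable
\cite{TMR}.

For $f\in\{f_0,\ldots,f_4\}$, let $v_f$ and $w_f$ be the moderate degrees whose
heights are $4f(j)+6$ and $4f(j)+8$, respectively, on each $D_j$, and $4$ on
$C$. The parameters of the coding are these ten degrees, the standard codes
of $D$ and $H$, and $\lv f$ for $f=1,2,3,4,h-4,h-2,h-1,h$.

A \emph{condition} is an open set $O$ with $O\cap C$ positive. Write $O'\le O$
if $O'\setminus O$ is null. An open set $X$ is \emph{dense over} $O$ if
$X\cap O'$ is positive for every condition $O'\le O$. These notions are
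first-order in the parameters, as $C$ is the complement of $D$. Say that $O$
\emph{fixes $X$ at $i$} if $X$ is dense over $O$ and $X\cap O\subseteq D_i$
a.e. This property passes to all conditions below $O$. Let $\Le_{f,g}(O,X,Y)$
be the formula
\begin{quote}
for every moderate $a$ with $a\le v_f$ on $X\cap O$ there is a moderate $b$
with $b\le w_g$ on $Y\cap O$ and $a\le b$ on $O\setminus D$.
\end{quote}

\begin{claim}\label{cl-le}
If $O$ fixes $X$ at $i$ and $Y$ at $j$, then $\Le_{f,g}(O,X,Y)$ holds if and
only if $f(i)\le g(j)$.
\end{claim}

\noindent
First observe that a bound $\hh a\lesssim\gamma$ on $X\cap O$, with $\gamma$ an
integer, implies the same bound on $O\cap C$. Otherwise, for some rational
$\delta>0$, the open set $\{n\in O:\hh a(n)>\gamma+\delta\}$ would be a
condition below $O$ whose intersection with $X$ is null. The same observation
applies to $Y$.

Let $\alpha=4f(i)+6$ and $\beta=4g(j)+8$. If $f(i)\le g(j)$, then
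$\alpha+2\le\beta$. Any $a$ as in the formula has $\hh a\lesssim\alpha$ on
$O\cap C$, by (\ref{eq-on}) and the observation. Hence
$b=\lv{\min(\beta-1,h-4)}$ is a witness.

If $f(i)>g(j)$, then $\beta+2\le\alpha$. The degree
$a=\lv{\min(\alpha-1,h-4)}$ satisfies $a\le v_f$ on $X\cap O$. Every moderate
$b$ with $b\le w_g$ on $Y\cap O$ has $\hh b\lesssim\beta$ on the positive set
$O\cap C$. So $a\le b$ on $O\setminus D$ fails.

\medskip
Call $X$ a \emph{name over} $O$ if $X\setminus D$ and $X\cap H$ are null, $X$
is dense over $O$, and the following holds. Whenever $O'\le O$ and $X',X''$
are open sets which are a.e.\ contained in $X$ and dense over $O'$, there is an
$O''\le O'$ with $\Le_{f_0,f_0}(O'',X',X'')$. This is first-order, and a name
over $O$ is a name over every condition below $O$.

\begin{claim}\label{cl-names}
Every condition fixes $D_i$ at $i$, and $D_i$ is a name over it. If $X$ is a
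name over $O$ and $O'\le O$, then some condition below $O'$ fixes $X$.
\end{claim}

\noindent
The first statement follows from Claims~\ref{cl-pieces} and~\ref{cl-le}. For
the second, $X\subseteq D_0\cup\dots\cup D_m$ a.e.\ for some $m$. By shrinking
$O'$ at most $m+1$ times, one achieves that each $X\cap D_i$ with $i\le m$ is
either dense over $O'$ or has null intersection with $O'$. At least one of
them is dense, since $X$ is. If $X\cap D_i$ and $X\cap D_j$ were both dense
with $i<j$, then $X'=X\cap D_j$ and $X''=X\cap D_i$ would contradict the
definition of a name, by Claim~\ref{cl-le}. So $O'$ fixes $X$.

\medskip
Now define forcing for formulas of $\M$, built with $\neg,\wedge,\forall$,
whose free variables are replaced by names over $O$:
\begin{itemize}
\item $O\Vdash R_{f,g}(X,Y)$ if every $O'\le O$ has an $O''\le O'$ with
 $\Le_{f,g}(O'',X,Y)$;
\item $O\Vdash\varphi\wedge\psi$ if $O$ forces both formulas;
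\item $O\Vdash\neg\varphi$ if no $O'\le O$ forces $\varphi$;
\item $O\Vdash\forall z\,\varphi(z)$ if $O'\Vdash\varphi(X)$ for all $O'\le O$
 and all names $X$ over $O'$.
\end{itemize}
For each $\varphi$ this is a first-order property of the codes and parameters.
The usual induction shows that forcing passes to smaller conditions, and that
$O$ forces $\varphi$ if the conditions forcing $\varphi$ are dense below $O$.

\begin{claim}\label{cl-truth}
If $O$ fixes the names $X_1,\ldots,X_m$ at $i_1,\ldots,i_m$, then
$O\Vdash\varphi(X_1,\ldots,X_m)$ if and only if
$\M\models\varphi(i_1,\ldots,i_m)$.
\end{claim}

\noindent
This is proved by induction on $\varphi$. Atomic formulas are handled by
Claim~\ref{cl-le}, and the connectives are immediate. If $O$ forces
$\forall z\,\varphi(z)$, then it forces each $\varphi(D_i)$, so
$\forall z\,\varphi(z)$ is true. Conversely, let it be true and let $X$ be a
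name over $O'\le O$. The conditions fixing $X$ are dense below $O'$ and force
$\varphi(X)$. Hence $O'$ forces $\varphi(X)$.

\medskip
So a sentence is true in $\M$ if and only if all conditions force it, which
proves (a).

For (b), let $\kappa(\bar p)$ say that, with parameters $\bar p$, the conditions
form a nonempty preorder, each condition has a name over it, and names remain
names over smaller conditions. In any structure, parameters satisfying
$\kappa$ define a Kripke model, and the forcing above is Kripke forcing of the
negative translation. All logically valid sentences are therefore forced
\cite[Chapter 2]{TvD}. For a sentence $\sigma$ of $\M$, let $\sigma^*$ be
\[
\forall\bar p\ (\kappa(\bar p)\Rightarrow\text{every condition forces }\sigma).
\]
If $\sigma$ is valid, then so is $\sigma^*$. If $\PP\models\sigma^*$, then
$\M\models\sigma$, by the parameters constructed above. A recursive set lying
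between the valid sentences and the theory of $\PP$ would thus pull back to
such a set for $\M$, which does not exist.
\end{proof}

\begin{corollary}\label{cor-decidable}
The theory of the one-one degrees inside a many-one degree is decidable if
and only if that degree is recursive or irreducible. The same holds for the
one-one degrees inside a finite-one degree.
\end{corollary}

\begin{proof}
A nonrecursive degree containing two one-one degrees contains a set which is
not a cylinder, so Theorem~\ref{thm-one} applies. In the other cases the order
is a single point, a copy of $(\N,\le)$, or two incomparable copies of
$(\N,\le)$ with a common top element. These orders have decidable theories.
\end{proof}

\begin{rem}
The embedding theorem of \cite{RSZ} is visible in this coding. Sending a
recursive set $Q$ to the standard code of $\bigcup_{j\in Q}D_j$ embeds the
recursive sets, ordered by inclusion, into $\I$. Every countable partial
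order embeds into the recursive sets.
\end{rem}

\section{True arithmetic inside limit-recursive many-one degrees}

To eliminate parameters, one has to recognise by a first-order formula when
they code a standard model. The coding above gives no such test, since
arbitrary parameters need not leave any room in the interval between them.
This section uses a different coding which is tied to the greatest one-one
degree.

\begin{theorem}\label{thm-two}
Let $\mathbf d$ be a nonrecursive and nonirreducible many-one degree of sets
Turing reducible to $K$. Then the theory of $\PP(\mathbf d)$ is recursively
isomorphic to true arithmetic.
\end{theorem}

\begin{proof}
Let $\PP=\PP(\mathbf d)$ and let $\top$ be its greatest element. Let $A$ be any
member of $\mathbf d$. The formulas and complexity bounds below do not depend
on this choice. Every element of $\PP$ is the degree of some $A[w]$. Weights
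will stand for their degrees, and $x\preceq y$ means $A[x]\le_1A[y]$. Every
weight $w\ge1$ belongs to $\PP$. Membership in $\PP$ and the relation $\preceq$
are arithmetical properties of indices of weights. So the theory of $\PP$ is
one-one reducible to true arithmetic, and by Myhill's isomorphism theorem
\cite{My55} it suffices to give a one-one reduction in the other direction.

Let $V_E(x)=\{n:x([n]_E)<\infty\}$. This set shrinks when $E$ grows. By
Proposition~\ref{prop-weights}, $x$ represents $\top$ if and only if some
$V_E(x)$ is empty. Call $x_1,\ldots,x_m\in\PP$ \emph{compatible} if they have a
common upper bound other than $\top$. Then
\begin{equation}\label{eq-compatible}
x_1,\ldots,x_m\text{ are compatible}\iff
\textstyle\bigcap_iV_E(x_i)\text{ is infinite for every }E.
\end{equation}
Indeed, if $z$ is a common upper bound, then $V_E(z)$ is contained in the
intersection for large $E$, and for $z=\sum_ix_i$ the two are equal. If the
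intersection is finite, one makes it empty by joining each of its members to
a number outside it with the same value of $A$.

A \emph{base} is a weight $b\ge2$ which is infinite at some member and at some
nonmember of $A$. A set is \emph{$b$-null} if it is disjoint from some
$V_E(b)$, and \emph{$b$-positive} otherwise. Finite sets are $b$-null. If
$b'\ge b$, then $b$-null sets are $b'$-null. A base may represent $\top$, in
which case all sets are $b$-null.

A \emph{splitting} over an element $b$ of $\PP$ is an incompatible pair
$(x,x')$ which has a common lower bound and all of whose common lower bounds
are $\preceq b$. This notion is first-order.

\begin{claim}\label{cl-algebra}
Let $b$ be a base and $(x,x')$ a splitting over $b$. Modulo $b$-null sets,
$V_E(x)$ is the same set for all large $E$, and $V_E(x')$ is its complement.
The sets obtained in this way form a Boolean algebra $\B(b)$ modulo $b$-null
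sets. If $X_1,\ldots,X_m$ are the sets of splittings $(x_i,x_i')$ over $b$ and
$b'\ge b$, then $\bigcap_iX_i$ is $b'$-positive if and only if
$x_1,\ldots,x_m,b'$ are compatible.
\end{claim}

\noindent
Given $x,x'\in\PP$ with a common lower bound and given a large $E$, enumerate
greedily a maximal matching between members of $\Gamma_x$ and $\Gamma_{x'}$
with $E$-equivalent first coordinates. Counting the matched members of
$\Gamma_x$ gives a weight $\mu$ with $\mu(c)=\min(x(c),x'(c))$ for all
$E$-classes $c$. This weight is above the given lower bound, so it belongs to
$\PP$. Every common lower bound of $x,x'$ is below such a $\mu$. Hence an
incompatible pair with a common lower bound is a splitting over $b$ exactly
when every large $E$ has an extension $E^+$ with
\begin{equation}\label{eq-split}
\sum_{c\subseteq c^+}\min(x(c),x'(c))\le b(c^+)
\quad\text{for all $E^+$-classes }c^+,
\end{equation}
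where $c$ ranges over the $E$-classes.

For a splitting and large $E$, the sets $V_E(x)$ and $V_E(x')$ are disjoint by
incompatibility, and they cover $V_{E^+}(b)$ by (\ref{eq-split}). Since both
shrink with $E$, they are independent of large $E$ modulo $b$-null sets.
Moreover, on $V_{E^+}(b)$ the set $V_E(x)$ agrees with
\begin{equation}\label{eq-description}
\{n:x([n]_E)\le b([n]_{E^+})\}.
\end{equation}
The last assertion of the claim now follows from (\ref{eq-compatible}).

The pair $(b,\top)$ gives the set $\N$, and exchanging $x$ and $x'$ gives
complements. For intersections, let $(x,x')$ and $(y,y')$ be splittings. Take
a large $E_0$ and a weight $\mu$ with $\mu(c)=\min(x'(c),y'(c))$ on the
$E_0$-classes. Put
\[
z=1+\lfloor(x+y)/4\rfloor,\qquad z'=1+\lfloor\mu/4\rfloor.
\]
On every $E_0$-class one of $x+y$ and $\mu$ has infinite weight, so $z,z'$ are
incompatible. They have the common lower bound $1$. For $E\supseteq E_0$ and
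an $E$-class $c$ one has $\mu(c)\le\min(x'(c),y'(c))$, and hence
\[
\min(x(c)+y(c),\mu(c))\le\min(x(c),x'(c))+\min(y(c),y'(c)).
\]
So, for large $E^+$, the sum in (\ref{eq-split}) for $(z,z')$ is at most
$|c^+|+b(c^+)/2\le b(c^+)$. Thus $(z,z')$ is a splitting. Its set is the
required intersection, since $V_E(z)$ agrees with $V_E(x)\cap V_E(y)$ on
$V_E(b)$. This proves the claim.

\medskip
So $\B(b)$ is interpreted in $\PP$ with the parameter $b$. For $b'\ge b$, each
splitting over $b$ is one over $b'$, which gives a definable homomorphism
$\B(b)\to\B(b')$.

A \emph{description over $b$} is a formal Boolean combination of expressions
of the form (\ref{eq-description}), given by indices for functions
approximable from below and for arbitrary r.e.\ equivalence relations. Let
$X_0,X_1,\ldots$ list the descriptions over the base under consideration; a
description is also used to denote its set. It is \emph{genuine} if its
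relations belong to $\E(A)$ and its set belongs to $\B(b)$. Every member of
$\B(b)$ has a genuine description. Genuineness and nullness are arithmetical
properties.

Two facts about a description $T$ are needed. First, given a finite set $c$
closed under the relations in $T$ and a finite bound on $b(c)$, the oracle $K$
decides whether $c\subseteq T$. Second, if $T$ is genuine and $b$-positive,
then for every $E$ it contains infinitely many $E$-classes of finite
$b$-weight. To see this, one may take $E$ large. Then $T$ agrees with some
$V_E(x)$ on some $V_{E'}(b)$ with $E'\supseteq E$, and
$V_E(x)\cap V_{E'}(b)$ is an infinite union of such classes.

\begin{claim}\label{cl-blocks}
Let $b$ be a base and $T_{a,l}$ a recursive double sequence of descriptions
over $b$. There are a base $b'\ge b$ and pairwise disjoint finite sets
$S_{a,l}\subseteq T_{a,l}$, called blocks, such that:
\begin{enumerate}
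\item[(a)] $S_{a,l}\ne\emptyset$ whenever $T_{a,l}$ is genuine and $b$-positive;
\item[(b)] $b'$ is finite exactly on the blocks, and a set is $b'$-positive if
 and only if it meets infinitely many blocks;
\item[(c)] with $G_a=\bigcup_lS_{a,l}$, the set $G_Q=\bigcup_{a\in Q}G_a$
 belongs to $\B(b')$ for every recursive $Q$. Uniformly in $Q$, it has a
 genuine description over $b'$ which is correct wherever $b'$ is finite.
\end{enumerate}
\end{claim}

\noindent
The blocks are indexed by $r=\langle a,l\rangle$ and chosen by the following
algorithm, which is recursive in $K$ because $A$ is.

\begin{algo}\label{algo-two}
Let $\sim_0,\sim_1,\ldots$ list all r.e.\ equivalence relations. The relation
$\sim_j$ is refuted at step $s$ if there are $m,n\le s$ with $m\sim_jn$ and
$A(m)\ne A(n)$.

A candidate for $r$ at step $s$ is a nonempty set $c\subseteq\{0,\ldots,s\}$
such that $b(c)\le s$, $c$ is disjoint from all blocks chosen so far, $c$ is
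closed under the relations in $T_r$ and under all unrefuted $\sim_j$ with
$j\le r$, and $c\subseteq T_r$.

At step $s$, take the least $r\le s$ which has a candidate and has no block
yet, if there is one, and let $S_r$ be its least candidate. Blocks which are
never chosen are empty.
\end{algo}

\noindent
Members of $\E(A)$ are never refuted. So for each $E$, all but finitely many
blocks are closed under $E$.

For (a), suppose that $T_r$ is genuine and $b$-positive but $S_r$ is never
chosen. Let $E$ be the join of the relations in $T_r$ and of those $\sim_j$
with $j\le r$ which belong to $\E(A)$. Take a step $s_0\ge r$ by which all
other $\sim_j$ with $j\le r$ are refuted, and from which on all blocks chosen
are closed under $E$ and have indices above $r$. There is an $E$-class
$c\subseteq T_r$ of finite $b$-weight which is disjoint from the blocks chosen
before $s_0$. If a later block meets $c$, then it contains $c$. So $c$ was a
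candidate for $r$ at the step when that block was chosen, and $r$ would have
been preferred. Hence no block meets $c$. But then $c$ is a candidate for $r$
at all large steps, a contradiction.

The function sending each member of $S_r$ to $r$ is partial-recursive in $K$.
So there is a recursive $\rho_s(n)$ which converges in $s$ exactly when $n$
lies in a block, and then converges to the index of that block. With
$\sup\emptyset=0$, put
\begin{align*}
b'(n)&=b(n)+\sup\{s:\rho_s(n)\ne\rho_{s+1}(n)\},\\
x_Q(n)&=b(n)+\sup\{s:\rho_s(n)\ne\rho_{s+1}(n)\text{ or }
 \rho_s(n)\notin\{\langle a,l\rangle:a\in Q,\ l\in\N\}\}.
\end{align*}
Then $b'$ is finite exactly on the blocks, and each $V_E(b')$ contains all but
finitely many blocks. This gives (b).

The weight $x_Q$ equals $b'$ on $G_Q$ and is infinite elsewhere. So $x_Q$ and
$x_{\N\setminus Q}$ are incompatible and have the common lower bound $b'$. For
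each $E$, all but finitely many classes of finite $b'$-weight lie within one
block. Joining the exceptional classes to numbers where $b$ is infinite gives
an $E^+$ satisfying (\ref{eq-split}) over $b'$. So the pair is a splitting over
$b'$. Its set is $G_Q$, with the description $\{n:x_Q(n)\le b'(n)\}$. This
proves the claim.

\medskip
Call a base $b'$ together with sets $G_a$ obtained from Claim~\ref{cl-blocks}
a \emph{frame}. A member of $\B(b')$ is \emph{bounded} if it is contained in a
finite union of sets $G_a$, modulo $b'$-null sets. A class
$\mathcal Y\subseteq\B(b')$ \emph{captures} $S\subseteq\N$ if it contains $G_a$
for each $a\in S$ and each of its members is contained in a finite union of
such $G_a$, again modulo $b'$-null sets.

\begin{claim}\label{cl-capture}
One formula defines with parameters, in every frame, the class of bounded
sets. For each $k$ there is a formula which, for every frame and every
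$\Sigma^0_k$ set $S$, defines with suitable parameters a class capturing $S$.
\end{claim}

\noindent
Apply Claim~\ref{cl-blocks} over $b'$ to
$T_{e,l}=X_e\setminus(G_0\cup\dots\cup G_{\langle e,l\rangle})$ and call the
new base $b''$. Each $G_a$ meets only finitely many new blocks, so bounded sets
are $b''$-null. If $X_e$ is genuine and not bounded, then it contains a
nonempty new block for every $l$, so it is $b''$-positive. Hence boundedness is
definable from $b''$.

A recursive set $S$ is captured by the class of bounded sets contained in
$G_S$. If $\mathcal Y$ captures $S$, then the class of bounded sets which are
disjoint in $\B(b')$ from all members of $\mathcal Y$ captures $\N\setminus S$.

It remains to treat $S=\{a:\forall i\ \langle a,i\rangle\notin S'\}$, where $S'$
can be captured in all frames by one formula. Apply Claim~\ref{cl-blocks} over
$b'$ to $T_{\langle a,i\rangle,\langle e,l\rangle}=G_a\cap X_e$. This gives a
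frame with a base $b''$ and sets $G'_{\langle a,i\rangle}\subseteq G_a$ such
that, for all $Y\in\B(b')$ and all $a,i$,
\[
Y\cap G_a\text{ is $b'$-positive}\iff
Y\cap G'_{\langle a,i\rangle}\text{ is $b''$-positive}.
\]
Let $\mathcal Y'$ capture $S'$ in the new frame. Consider the class of bounded
$Y\in\B(b')$ whose intersection with every member of $\mathcal Y'$ is
$b''$-null. It contains $G_a$ for each $a\in S$. If $Y$ is in the class and
$a\notin S$, then $\langle a,i\rangle\in S'$ for some $i$, so $Y\cap G_a$ is
$b'$-null. Thus the class captures $S$, and the claim follows by induction on
$k$.

\begin{claim}\label{cl-ideals}
For each $k$ there is a formula $\Theta_k$ with the following property. If $b$
is a base and $J$ is an ideal of $\B(b)$ whose genuine descriptions form a
$\Sigma^0_k$ set, then $\Theta_k$ defines $J$ with suitable parameters.
\end{claim}

\noindent
Take the frame given by $T_{\langle e,m\rangle,l}=X_e$, with base $b'$. Then
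$G_{\langle e,m\rangle}\subseteq X_e$, and this set is $b'$-positive if $X_e$ is
genuine and $b$-positive. Let $J_0,J_1,\ldots$ list the genuine descriptions in
$J$. Let $Z_0,Z_1,\ldots$ list those outside $J$, each infinitely often. Put
$a_m=\langle e,m\rangle$, where $X_e$ is the description
$Z_m\setminus(J_0\cup\dots\cup J_m)$; this set is $b$-positive. Let
$S=\{a_m:m\in\N\}$, or $S=\emptyset$ if $J=\B(b)$. The set $S$ is arithmetical,
at a level depending only on $k$. Let $\mathcal Y$ capture it.

If $Z\in J$, then $Z\cap G_{a_m}$ is $b'$-null for all but finitely many $m$. If
$Z\notin J$, then $Z\cap G_{a_m}$ is $b'$-positive for infinitely many $m$. So
$Z\in J$ if and only if there is a bounded $Y\in\B(b')$ such that $Z\setminus Y$
is disjoint in $\B(b')$ from every member of $\mathcal Y$. This is the required
formula.

\begin{claim}\label{cl-model}
There are bases $b_0\le b_1$ and arithmetical ideals in $\B(b_0)$ and
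$\B(b_1)$ from which a copy of $(\N,+,\cdot)$ is definable. Its elements are
the atoms of $\B(b_1)/I$, where $I$ is one of these ideals.
\end{claim}

\noindent
Choose $A$ not to be a cylinder. Let $b_*$ be infinite at one member and one
nonmember of $A$ and equal to $2$ elsewhere. Then $\N$ is $b_*$-positive.
Applying Claim~\ref{cl-blocks} with all descriptions denoting $\N$ gives a base
$b_0$ and disjoint $b_0$-positive sets $G_n\in\B(b_0)$. Applying it over $b_0$
to $T_{j,\langle e,l\rangle}=X_e$ gives a base $b_1$ and disjoint sets
$F_j\in\B(b_1)$, each of which has $b_1$-positive intersection with every
nonzero member of $\B(b_0)$. So $\B(b_0)$ is a subalgebra of $\B(b_1)$.

Choose ultrafilters $U_n$ of $\B(b_0)$ with $G_n\in U_n$, and extend $U_n$ to
ultrafilters $U_{n,j}$ of $\B(b_1)$ with $F_j\in U_{n,j}$. A diagonal argument
gives an infinite $N\subseteq\N$ such that, for each $j$ and each
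$Z\in\B(b_1)$, the truth value of $Z\in U_{n,j}$ is the same for all but
finitely many $n\in N$. These limit values define ultrafilters $U^*_j$ with
$F_j\in U^*_j$. Assign to the $n\in N$ quadruples $(g_1(n),\ldots,g_4(n))$ of the
form $(p,q,p+q,p\cdot q)$, using each such quadruple infinitely often. Both
algebras have arithmetical presentations, so all these choices can be made
arithmetically. The following ideals are therefore arithmetical:
\begin{align*}
I&=\{Z\in\B(b_1):Z\notin U^*_j\text{ for all }j\},\\
I_0&=\{Z\in\B(b_0):Z\notin U_n\text{ for all }n\in N\},\\
I_r&=\{Z\in\B(b_1):Z\notin U_{n,g_r(n)}\text{ for all }n\in N\}
\qquad(r=1,2,3,4).
\end{align*}
A set represents an atom modulo $I$ exactly when it lies in just one $U^*_j$;
identify this atom with $j$. Likewise, a set represents an atom modulo $I_0$
exactly when it lies in just one $U_n$ with $n\in N$.

Now $(j_1,j_2,j_3,j_4)$ has the form $(p,q,p+q,p\cdot q)$ if and only if, for all
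representatives $Y_1,\ldots,Y_4$ of these atoms, there is a representative $W$
of an atom modulo $I_0$ with $Y_r\cap W\notin I_r$ for $r=1,2,3,4$. For the
forward direction, take a sufficiently large $n\in N$ which is assigned this
quadruple and let $W=G_n$. For the converse, take $Y_r=F_{j_r}$ and let $n$ be
the member of $N$ with $W\in U_n$. If $F_{j_r}\cap W\in U_{m,g_r(m)}$ with
$m\in N$, then $m=n$ and $g_r(n)=j_r$. This proves the claim.

\medskip
By Claim~\ref{cl-ideals}, the model of Claim~\ref{cl-model} is defined in $\PP$
by fixed formulas with parameters. Consider these formulas with arbitrary
parameters $\bar p$, among which one element $\mathbf b\in\PP$ has the role of
$b_1$. Inclusion, disjointness and being nonzero for splittings over
$\mathbf b$ are expressed through compatibility with $\mathbf b$, as in
Claim~\ref{cl-algebra}. Call $\bar p$ \emph{correct} if the following
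first-order conditions hold.
\begin{enumerate}
\item[(i)] The formulas define a model of Robinson arithmetic whose elements
 are equivalence classes of nonzero splittings over $\mathbf b$.
\item[(ii)] If $Y,Z$ represent different elements, then some $Y'\subseteq Y$
 represents the same element as $Y$ and is disjoint from $Z$.
\item[(iii)] For all parameters $\bar q$: if the set of elements having a
 representative which satisfies $\Theta_k(\cdot\,;\bar q)$ contains $0$ and is
 closed under successor, then it is the whole model.
\end{enumerate}
The number $k$ will be fixed below and depends only on the formulas in (i).
The parameters from Claim~\ref{cl-model} are correct for every $k$: condition
(ii) holds with $Y'=Y\setminus Z$, and (iii) holds because the model is
standard.

Conversely, let $\bar p$ be correct. Choose $A$ in the one-one degree
$\mathbf b$, so that $\mathbf b$ has the weight $1$, and define the base $b_*$
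from $A$ as before. Every splitting over $\mathbf b$ is a splitting over $b_*$.
The sets $V_E(1)$ and $V_E(b_*)$ differ by a finite set. So by
(\ref{eq-compatible}), finitely many elements are compatible with $\mathbf b$
exactly when they are compatible with $b_*$. Hence all representatives are
nonzero in $\B(b_*)$, and (ii) holds there.

Let $J$ be the ideal of $\B(b_*)$ generated by the representatives of the
standard elements of the model. It is arithmetical, at a level which depends
only on the formulas in (i) and not on $\bar p$ or $A$. Let $k$ be this level.
No representative $Y$ of a nonstandard element belongs to $J$. For if $Y$ were
covered by $m$ representatives of standard elements, then $m$ applications of
(ii) would produce a representative equal to zero. By Claim~\ref{cl-ideals} and
(iii), all elements of the model are standard.

Therefore a sentence of arithmetic is true if and only if $\PP$ satisfies that
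some correct parameters code a model of it. This is the required one-one
reduction.
\end{proof}

\section{Conclusion}

The results give the following picture of the first-order theories inside a
degree.

\medskip\noindent
{\bf (a) Inside many-one degrees.}
The recursive and the irreducible degrees are the only ones whose one-one
degrees have a decidable theory. In every other case the theory is
hereditarily undecidable, and with finitely many parameters it computes true
arithmetic. For nonrecursive degrees, decidability of this theory is
therefore a criterion for irreducibility; such criteria were requested by
Odifreddi \cite[Problem 4]{Od81}.

\medskip\noindent
{\bf (b) Inside limit-recursive many-one degrees.}
Here the classification is complete. The theory is either decidable, in the
cases listed under (a), or recursively isomorphic to true arithmetic. This
covers in particular the r.e.\ many-one degrees studied by D\"egtev.

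\medskip\noindent
{\bf (c) Inside finite-one and bounded finite-one degrees.}
Every nonrecursive and nonirreducible finite-one degree already exhibits the
undecidability in (a), both in its one-one degrees and in its bounded
finite-one degrees. The linear orders of \cite{RSZ,Ci26c} show that this does
not extend to the one-one degrees inside every nonrecursive and
nonirreducible bounded finite-one degree.

\medskip\noindent
{\bf Open Questions.}
\begin{enumerate}
\item Does the theory of $\PP(\mathbf d)$ without parameters compute true
 arithmetic for every nonrecursive and nonirreducible $\mathbf d$? The proof of
 Theorem~\ref{thm-two} needs $A\le_TK$ in Algorithm~\ref{algo-two} and also
 uses that $\PP(\mathbf d)$ has an arithmetical presentation.
\item What is the least number of quantifier alternations at which the theory
 of $\PP(\mathbf d)$ becomes undecidable, and does it depend on $\mathbf d$?
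\item Do the finite-one degrees inside every nonrecursive and nonirreducible
 many-one degree have an undecidable theory?
\end{enumerate}

\end{document}
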